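\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\st}{\le_{\rm st}}

\title{Bucket sizes for which the stash of Circuit ORAM\\ stays uniformly bounded}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Circuit ORAM stores $N$ blocks in a binary tree of buckets of size $Z$ and keeps
the overflow in a stash. The known tail bounds for the stash need $Z\ge5$ with
random eviction and $Z\ge4$ with deterministic eviction, and they concern a
variant with an extra eviction step. We analyze the unmodified algorithm. With
random eviction the stash has an exponential tail, uniformly in $N$, when
$Z\ge4$, and it can be of order $N$ when $Z\le3$. With deterministic eviction
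$Z=3$ suffices, and $Z=2$ suffices if one eviction is added every fourth access.
Whether $Z=2$ suffices without this addition remains open.
\end{abstract}

\section{Introduction}

Consider a complete binary tree with $2^L$ leaves, $L\ge1$, in which every vertex
is a \emph{bucket} with room for $Z$ blocks. Above the root is a buffer of
unlimited size, the \emph{stash}. The structure starts empty and holds at most one
block for each of $N\le2^L$ addresses. Every block is \emph{labeled} by a leaf and
lies either in the stash or on the path from the root to its label. A sequence of
addresses is fixed in advance. Access number $t$ removes the block with the $t$th
address, if there is one, and puts into the stash a new block with that address
and an independent uniform label. It then performs some \emph{evictions}, which
move blocks down the tree. How large must $Z$ be for the stash to stay bounded,
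uniformly in $N$, in time, and in the sequence of addresses?

We study the eviction procedure of Circuit ORAM (Wang, Chan and Shi, 2015). Let
$v_0,\dots,v_L$ be the path from the root to a chosen leaf, and let $v_{-1}$ be
the stash. A pointer $i$ starts at $L$, and the following step is repeated until
$i=-1$.
\begin{quote}
If $v_i$ has a free slot and some block in $v_{-1},\dots,v_{i-1}$ has its label
below $v_i$, move one such block to $v_i$, and set $i$ to the level from which the
block was taken. Otherwise decrease $i$ by one.
\end{quote}
Here and later a vertex counts as being below itself. Circuit ORAM selects the
block that could go deepest, but our results hold for every selection rule. The
paths are chosen by one of two schedules.
\begin{itemize}
\item[(R)] Each access makes two evictions, one to a uniform leaf in each half of
the tree, independently of everything else.
\item[(D)] For a rate $\kappa>1$, exactly $\lfloor\kappa t\rfloor$ evictions have
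been made by the end of access $t$. The turns of the $j$th path, read from the
root, are the binary digits of $j$, least significant first. Circuit ORAM uses
$\kappa=2$.
\end{itemize}

Under (R) the answer is exactly four. We show that the stash has a uniform
exponential tail when $Z\ge4$ (Theorem~\ref{th:main}), and that it can hold a
positive fraction of all blocks when $Z\le3$ (Theorem~\ref{th:lower}). Under (D)
with $\kappa=9/4$ the answer is exactly two. Under (D) with $\kappa=2$ we show that
three suffices and one does not. We have not been able to decide the remaining
case $Z=\kappa=2$.

The question comes from oblivious RAM (Goldreich and Ostrovsky, 1996), whose
purpose is to hide a program's pattern of memory accesses. Circuit ORAM is
designed for settings, such as secure computation, in which the eviction itself
must be carried out by a small circuit. The stash is allocated in advance, and its
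overflow is a failure of the scheme. Both the storage in the tree and the work
along a path are proportional to $Z$, so one wants the smallest $Z$ for which a
guarantee is available.

The closest earlier work is that of Wang, Chan and Shi (2015). They prove
exponential tail bounds for $Z\ge5$ under (R) and for $Z\ge4$ under (D) with
$\kappa=2$. Their proofs are for a variant in which each access also makes a
partial eviction along the path that was read, to refill the hole left by the
removed block. Their simulations suggest that neither this step nor buckets this
large are needed. We know of no later analysis that removes the step or lowers
these values. We take from them the view of the blocks waiting above an edge as a
queue. They combine it with the union bound over subtrees introduced for Path ORAM
(Stefanov et al., 2018). Schedule (D) is due to Gentry et al.\ (2013). It is also
used in Ring ORAM (Ren et al., 2015), and a recent preprint (arXiv:2612.17643)
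shows that $Z=2$ suffices for Path ORAM with this schedule. Those schemes refill a
whole path greedily. Circuit ORAM moves at most one block across each edge per
eviction, so their bounds do not apply to it.

In place of the union bound we compare the stash with a parking process on the
binary tree. Parking with one spot per vertex was studied by Goldschmidt and
Przykucki (2019), and Aldous, Contat, Curien and H\'enard (2023) located its phase
transition on the binary tree through a quadratic equation for a generating
function. We use the analogous equation for $Z$ spots.

Section~2 states the results and proves a pathwise bound on the stash. Section~3
shows that the bucket sizes cannot be lowered in the cases claimed. Section~4
reduces the upper bounds to a statement about parking, and Section~5 proves that
statement.

\section{Main results}

Let $S_t$ be the number of blocks in the stash at the end of access $t$.

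\begin{thm}\label{th:main}
For every $L\ge1$, every $N\le2^L$, every sequence of addresses, and all integers
$t,R\ge0$,
\[
\P(S_t>R)\le2\rho^{-R}
\]
in each of the following cases:
\begin{itemize}
\item[\rm(a)] schedule {\rm(R)}, with $Z\ge4$ and $\rho=1.49$;
\item[\rm(b)] schedule {\rm(D)}, with $\kappa=2$, $Z\ge3$ and $\rho=3$;
\item[\rm(c)] schedule {\rm(D)}, with $\kappa\ge9/4$, $Z\ge2$ and $\rho=5/2$.
\end{itemize}
\end{thm}

During access $t$ the stash never holds more than $S_{t-1}+1$ blocks. Summing over
$t$ gives the form needed in applications.

\begin{cor}
In each case of Theorem~\ref{th:main}, a stash with room for $R+1$ blocks
overflows during the first $T$ accesses with probability at most $2T\rho^{-R}$.
\end{cor}

\noindent\textbf{Remark.} The bound in Theorem~\ref{th:main} is below $2^{-80}$
for $R=141$, $52$ and $62$ in cases (a), (b) and (c). The proof is unaffected by
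additional downward moves, so it also covers the variant with partial eviction.

\medskip
The values of $Z$ in (a), and in (c) with $\kappa=9/4$, are the best possible.

\begin{thm}\label{th:lower}
Assume either {\rm(R)} with $Z\le3$, or {\rm(D)} with $\kappa\le9/4$ and $Z=1$.
Let $N=2^L$, and access each address once. There is a $c>0$ such that, for all
large $L$,
\[
\P(S_N>cN)\ge1-e^{-cN}.
\]
\end{thm}

Both theorems rest on counting the blocks that have yet to cross each edge. Write
$\varnothing$ for the root and $v0,v1$ for the children of $v$. Place the removal
and insertion of access $t$ at time $t-1/2$, and its evictions at distinct times in
$(t-1/2,t]$. All processes are right continuous. Let $U_v(t)$ be the number of
blocks that have labels below $v$ but are stored strictly above $v$, so that
$S_t=U_\varnothing(t)$. For a leaf $x$, let $M_x(t)$ be the number of blocks
labeled $x$. The number of blocks in a bucket is then
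\begin{equation}\label{eq:load}
U_{v0}+U_{v1}-U_v\quad\text{at an internal vertex }v,\qquad
M_x-U_x\quad\text{at a leaf }x.
\end{equation}
A block \emph{crosses} $v$ if it moves from strictly above $v$ to a bucket below
$v$.

\begin{lem}\label{lem:cross}
In an eviction through $v$, at most one block crosses $v$. If none does, then just
after the eviction either $U_v=0$ or the bucket $v$ is full.
\end{lem}

\begin{proof}
Successive moves use disjoint sets of edges of the path, which gives the first
claim. If the pointer jumps over $v$, the block just moved has crossed $v$. So if
no block crosses $v$, the pointer stops at $v$ and makes no move there. At that
moment $U_v=0$ or $v$ is full. Later moves take place strictly above $v$, and
change neither $U_v$ nor the contents of $v$.
\end{proof}

Let $\Delta_v(s,t]$ be the number of insertions in $(s,t]$ with labels below $v$,
minus the number of evictions in $(s,t]$ through $v$. For leaves $x$ and internal
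vertices $v$, define
\begin{equation}\label{eq:V}
\begin{aligned}
V_x(t)&=\max\Big\{q_x(t),\ \max_{0\le s\le t}\big(M_x(s)+\Delta_x(s,t]\big)-Z\Big\},\\
V_v(t)&=\max\{q_v(t),\ V_{v0}(t)+V_{v1}(t)-Z\},
\end{aligned}
\end{equation}
where $q_w(t)=\max_{0\le s\le t}\Delta_w(s,t]$ for every vertex $w$.

The next lemma is what makes the partial eviction unnecessary. Its proof splits
the history at the last time the downward drift was switched off. This is a
standard route to bounds that are uniform in time; see Loynes (1962), and Pemantle
and Rosenthal (1999) for sequences with no independence.

\begin{lem}\label{lem:path}
$U_v(t)\le V_v(t)$ for all $v$ and $t$.
\end{lem}

\begin{proof}
For $s\le t$ we have
\begin{equation}\label{eq:super}
V_v(t)\ge V_v(s)+\Delta_v(s,t].
\end{equation}
Indeed, each maximum over starting times has this property, and it passes from the
children to the parent because $\Delta_v=\Delta_{v0}+\Delta_{v1}$.

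Now argue by induction from the leaves. Let $s$ be the time of the last eviction
through $v$ in $(0,t]$ in which no block crosses $v$, with $s=0$ if there is none.
After time $s$ every eviction through $v$ lowers $U_v$ by one, and removals cannot
raise it. Hence $U_v(t)\le U_v(s)+\Delta_v(s,t]$. By Lemma~\ref{lem:cross}, either
$U_v(s)=0$ or $v$ is full at time $s$. In the second case (\ref{eq:load}) shows
that $U_v(s)$ equals $U_{v0}(s)+U_{v1}(s)-Z$, or $M_v(s)-Z$ at a leaf. In all
cases $U_v(s)\le V_v(s)$, and (\ref{eq:super}) finishes the proof.
\end{proof}

We close the section with the \emph{Poisson model}, to which (\ref{eq:V}) will be
compared from both sides. Time runs over the whole real line. Each leaf receives
\emph{arrivals} from an independent Poisson process of rate $2^{-L}$. Under (R),
each leaf receives \emph{services} from an independent Poisson process of rate
$2^{1-L}$. Under (D), service $j\in\mathbb Z$ occurs at time $j/\kappa$, at the
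leaf that (D) assigns to $j\bmod 2^L$. Let $\Delta_v^*(s,t]$ be the number of
arrivals minus the number of services below $v$ in $(s,t]$. Given i.i.d.\ integer
\emph{offsets} $m_x\ge0$, independent of these processes, put
\[
q_v^*(t)=\sup_{s\le t}\Delta_v^*(s,t],\qquad V_x^*=q_x^*+m_x,\qquad
V_v^*=\max\{q_v^*,\ V_{v0}^*+V_{v1}^*-Z\}.
\]
The subtree of a vertex at depth $k$ is a slowed copy of the model of height
$L-k$, up to a shift of time, and disjoint subtrees are independent. By induction,
an arrival below $v$ raises $V_v^*$ by exactly one, and a service below $v$ lowers
it by one or leaves it unchanged.

Let $\lambda$ be the mean number of arrivals below $v$ between consecutive
services below $v$. Thus $\lambda=1/2$ under (R) and $\lambda=1/\kappa$ under (D).
We define two random variables, $A$ and $\Pi$, for each schedule.
\begin{itemize}
\item Under (R), $q_v^*$ is a stationary $M/M/1$ queue. Let $A$ have its law,
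$\P(A=j)=2^{-j-1}$, and let $\Pi=0$.
\item Under (D), the services below $v$ are periodic and alternate between the
children of $v$. A shift by one period acts as an automorphism of the subtree, so
the law of $V_v^*$ is the same just after every service. Let $B$ be the value of
$q_v^*$ just after a service, let $\Pi$ be an independent Poisson variable of mean
$\lambda/2$, and let $A=B+\Pi$.
\end{itemize}
In both cases $A$ is the queue length at a vertex, as seen by a service going to
its sibling. The law of $B$ increases stochastically with $\lambda$. It is given
by the classical $M/D/1$ formula
\begin{equation}\label{eq:f}
\E z^B=f(z):=\frac{(1-\lambda)(z-1)}{z-e^{\lambda(z-1)}},
\end{equation}
which holds for $0\le z<1$ and for those $z>1$ with $e^{\lambda(z-1)}<z$. We write
$\st$ for the stochastic order.

\section{Counterexamples for smaller buckets}

This section proves Theorem~\ref{th:lower}. Let $W_h$ be the value
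$V^*_\varnothing(0)$ in the Poisson model of height $h$ with all offsets zero.
Merging sibling leaves turns the model of height $h+1$ into the model of height
$h$, so $W_h\st W_{h+1}$. Let $W$ be the limit in law, with values in
$\{0,1,\dots,\infty\}$.

Under (D), one child of the root has just been served at time $0$, and the other
was served half of its period earlier. So under both schedules, with $W'$ and
$W''$ copies of $W$ and all summands independent,
\begin{equation}\label{eq:W}
W'+W''+\Pi-Z\st W,\qquad A\st W+\Pi.
\end{equation}
Also $\log\P(W\ge k)=o(k^2)$, because $W$ dominates a geometric variable under (R)
and a Poisson variable minus one under (D).

\begin{lem}\label{lem:div}
Let $A'\st A$ take values in the nonnegative integers. Suppose that a probability
vector $(\pi_j)_{j\ge0}$ has finite support and mean $Z$, and that
\[
\sum_j\pi_j\log\frac{2\P(A'=j)}{\pi_j}>0.
\]
Then $\E W_h\to\infty$.
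\end{lem}

\begin{proof}
It is enough to show that $\P(W=\infty)>0$, so suppose that $W$ is finite. Put
$T(k)=\P(W\ge k)$ for $k\in\mathbb Z$. Couple $A'$ with $(W'',\Pi)$ so that
$A'\le W''+\Pi$, and set
\[
c_j=2\P(A'=j,\ W''\le J,\ \Pi\le J).
\]
Choose $J$ so large that $\delta:=\sum_j\pi_j\log(c_j/\pi_j)>0$.

For $k>3J$, the event $\{W'+W''+\Pi\ge k+Z\}$ contains two disjoint events of
equal probability. On the first $W''\le J$ and $\Pi\le J$, and on the second
$W'\le J$ and $\Pi\le J$. Since $T$ is nonincreasing, (\ref{eq:W}) gives
$T(k)\ge\sum_jc_jT(k+Z-j)$. By Jensen's inequality, $u=\log T$ satisfies
\begin{equation}\label{eq:u}
u(k)\ge\delta+\sum_j\pi_ju(k+Z-j),\qquad k>3J.
\end{equation}

Let $\sigma^2$ be the variance of $\pi$, choose $\varepsilon>0$ with
$\varepsilon\sigma^2<\delta$, and put $g(k)=u(k)+\varepsilon(k-m)^2$. As
$u(k)=o(k^2)$, the function $g$ has a global minimum on $\mathbb Z$. If the
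integer $m$ is large then $g>0$ on $\{k\le3J\}$, while $g(m)\le0$. So the minimum
is attained at some $k>3J$. There (\ref{eq:u}) gives
\[
\sum_j\pi_jg(k+Z-j)\le g(k)-\delta+\varepsilon\sigma^2<g(k),
\]
which is impossible.
\end{proof}

The lemma applies in both cases of Theorem~\ref{th:lower}.
\begin{enumerate}
\item Under (R) with $Z=3$, take $A'=A$ and $\pi_j=(10-j)/55$ for $0\le j\le9$.
This vector has mean $3$, and the sum in the lemma is
\[
-\sum_j\pi_j\log\pi_j-3\log2>2.15-2.08>0.
\]
Decreasing $Z$ only increases $W_h$, so $\E W_h\to\infty$ for all $Z\le3$.
\item Under (D) with $Z=1$ and $\kappa\le9/4$, note that $B$ is at least the
number of arrivals in the last period, minus one. We may therefore take
$A'=\min\{2,K_1+(K_2-1)^+\}$, where $K_1$ and $K_2$ are independent Poisson
variables of means $2/9$ and $4/9$. The probabilities of the values $0,1,2$ exceed
$0.74$, $0.21$ and $0.04$. Take $\pi$ uniform on $\{0,1,2\}$. The condition holds
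because $6^3(0.74)(0.21)(0.04)>1$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{th:lower}]
Let $W_{h,w}$ be defined like $W_h$, but with all suprema restricted to
$s\in[-w,0]$. By the above and monotone convergence, we can fix $h$ and $w$ with
$\E W_{h,w}>Z+2$. Under (D), choose $w$ so that $\kappa w$ is not an integer. Fix
an integer $m\ge h$ with $2^m\ge w+2$, and put $n=L-m$.

For a vertex $v$ at depth $n$, let $\tau_v=N$ under (R), and let $\tau_v$ be the
time of the last eviction through $v$ up to time $N$ under (D). Define $Y_v$ by
the recursion for $W_{h,w}$, run on the $h$ levels below $v$ with the actual
counts $\Delta_u(s,\tau_v]$, where $\tau_v-w2^n\le s\le\tau_v$.

No block is ever removed, so Lemma~\ref{lem:cross} gives
$U_u(\tau_v)\ge\Delta_u(s,\tau_v]$. Also $U_u\ge U_{u0}+U_{u1}-Z$ by
(\ref{eq:load}). Hence $U_v(N)\ge U_v(\tau_v)\ge Y_v$. There are fewer than $2^n$
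buckets above depth $n$, so
\begin{equation}\label{eq:low}
S_N>\sum_vY_v-Z2^n.
\end{equation}

Measure time from $\tau_v$ in units of $2^n$, and let $L\to\infty$. The insertions
and evictions that define $Y_v$ converge in law to the arrivals and services of
the Poisson model of height $h$ on $[-w,0]$. The convergence is uniform in $v$, up
to an automorphism of the subtree. The value $Y_v$ depends only on the order of
these events, and in the limit no two of them coincide. So $Y_v$ converges in law
to $W_{h,w}$. By Fatou's lemma, $\E Y_v\ge Z+2$ for every $v$ once $L$ is large.

Finally, $\sum_vY_v$ is a function of at most $3N$ independent labels and paths,
and changing one of them changes it by at most one. The bounded differences
inequality (McDiarmid, 1989) bounds the probability that such a function falls $r$
below its mean by $\exp(-2r^2/3N)$. Take $r=2^n=2^{-m}N$ and use (\ref{eq:low}).
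\end{proof}

\noindent\textbf{Remark.} We have not estimated $c$, and we do not claim that the
failure for $Z=3$ under (R) is visible at practical sizes. Our results leave one
question about the two original schedules open:
\begin{quote}
Under (D) with $\kappa=2$ and $Z=2$, is the stash bounded in probability,
uniformly in $N$ and in the sequence of addresses?
\end{quote}

\section{Reduction to a parking question}

Let $M$ be Poisson with mean one. Define laws $X_0,X_1,\dots$ by
\begin{equation}\label{eq:park}
X_0=(M-Z)^+,\qquad X_{n+1}=(X_n+X_n'+A-Z)^+,
\end{equation}
where $X_n'$ is a copy of $X_n$ and the summands are independent. This is the flux
of cars out of a binary tree with $Z$ parking spots per vertex, when $A$ cars
arrive at each internal vertex and $M$ at each leaf. Theorem~\ref{th:main} will
follow from the next result, which is proved in Section~5.

\begin{thm}\label{th:park}
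For every $n\ge0$:
\begin{itemize}
\item[\rm(a)] under {\rm(R)} with $Z=4$, we have
$\E\theta^{X_n}\le\theta^4(2-\theta)/2$, where $\theta=1.49$;
\item[\rm(b)] under {\rm(D)} with $\kappa=2$ and $Z=3$, we have
$\E3^{X_n}\le3/2$;
\item[\rm(c)] under {\rm(D)} with $\kappa=9/4$ and $Z=2$, we have
$\E(5/2)^{X_n}\le3/2$.
\end{itemize}
\end{thm}

The reduction takes two lemmas. The first removes the dependence on the sequence
of addresses. It uses the method of supermodular comparison (see M\"uller and
Stoyan, 2002), and we give the argument in full.

\begin{lem}\label{lem:comp}
Let the offsets be $m_x=(K_x-Z)^+$, where the $K_x$ are independent Poisson
variables of mean $N2^{-L}$. Then for every integer $t\ge0$ and every $z>1$,
\[
\E z^{S_t}\le\E z^{V^*_\varnothing(t)}.
\]
\end{lem}

\begin{proof}
By Lemma~\ref{lem:path} it suffices to bound $\Phi=V_\varnothing(t)$. Since $t$ is
an integer, the maxima in (\ref{eq:V}) may be restricted to integers $s$. Indeed,
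moving $s$ from $[r-1/2,r]$ to $r$ only drops evictions from the window.

Give each address a fictitious initial block with an independent uniform label.
This block is counted in $M_x$ until the first access to its address, and is
counted nowhere else. Adding these blocks can only increase $\Phi$.

Each block $i$ now has a birth time $b_i\in\{0,\dots,t\}$ and a death time
$d_i\in\{1,\dots,t,\infty\}$. These are the numbers of the accesses that insert it
and remove it, with $d_i=\infty$ if it is still present at time $t$. They are not
random. Let $n_{x,i}$ be the indicator that block $i$ has label $x$, and let
$e_{x,r}$ be the number of evictions to $x$ in access $r\le t$. Then
\begin{equation}\label{eq:counts}
\Delta_x(s,t]=\sum_{b_i>s}n_{x,i}-\sum_{r>s}e_{x,r},\qquad
M_x(s)+\Delta_x(s,t]=\sum_{d_i>s}n_{x,i}-\sum_{r>s}e_{x,r}.
\end{equation}
Together with $\Delta_v=\Delta_{v0}+\Delta_{v1}$, these formulas define $\Phi$ for
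arbitrary arrays of nonnegative integers $n_{x,i}$ and $e_{x,r}$.

Unfolding (\ref{eq:V}) writes $\Phi$ as a maximum over \emph{plans}. At a vertex
$v$, a plan may \emph{stop} with some $s$, and its value is then $\Delta_v(s,t]$.
Or it may \emph{split}. At an internal vertex it then consists of a plan at each
child, and its value is the sum of their values minus $Z$. At a leaf $x$ it then
consists of some $s$, and its value is $M_x(s)+\Delta_x(s,t]-Z$.

\emph{Step 1: making the counts Poisson.}
Regard $\Phi$ as a function of one vector $u$, either $(n_{x,i})_x$ for a fixed
$i$ or $(e_{x,r})_x$ for a fixed $r$. Let $\one_x$ be the unit vector at $x$. We
claim that for all leaves $x,y$,
\begin{equation}\label{eq:dcx}
\Phi(u+\one_x+\one_y)+\Phi(u)\ge\Phi(u+\one_x)+\Phi(u+\one_y).
\end{equation}
The value of a plan is affine in $u$. Its coefficients lie in $\{0,1\}$ in the
first case and in $\{-1,0\}$ in the second. Let $P_1$ and $P_2$ be optimal plans
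at $u+\one_x$ and $u+\one_y$, with coefficients $c_1(\cdot)$ and $c_2(\cdot)$.

If $c_1(y)\ge c_2(y)$, use $P_1$ at $u+\one_x+\one_y$ and $P_2$ at $u$ to obtain
(\ref{eq:dcx}). If $c_2(x)\ge c_1(x)$, exchange their roles. Otherwise, because
the coefficients take only two values, $c_1(x)\ne c_1(y)$ and $c_2(x)\ne c_2(y)$.
Both plans must then split at the last common ancestor of $x$ and $y$. Exchange
their parts at the child of this ancestor that lies above $y$. The two new plans
have the same total value at $u$, and one of them has coefficients $c_1(x)$ at $x$
and $c_2(y)$ at $y$. Using that one at $u+\one_x+\one_y$ and the other at $u$
proves (\ref{eq:dcx}).

Since $\Phi$ is monotone in $u$ and $k\mapsto z^k$ is increasing and convex,
$z^\Phi$ also satisfies (\ref{eq:dcx}). Consequently, for i.i.d.\ random leaves
$\xi_1,\xi_2,\dots$, the sequence
\[
k\longmapsto\E z^{\Phi(u+\one_{\xi_1}+\dots+\one_{\xi_k})}
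\]
is convex. By Jensen's inequality, $\E z^\Phi$ does not decrease when one block,
or one random eviction, is replaced by a Poisson number of independent copies with
mean one. Make this replacement for each of them in turn. The $n_{x,i}$ become
independent Poisson variables of mean $2^{-L}$. Under (R), the $e_{x,r}$ become
independent Poisson variables of mean $2^{1-L}$.

\emph{Step 2: rearranging the deaths.}
Fix a leaf $x$, write $n_i=n_{x,i}$, and condition on all counts other than the
$n_i$. We have $\Phi=\max\{\Phi_1,\Phi_2\}$, where $\Phi_1$ is the maximum over
plans that split at $x$ and $\Phi_2$ is the maximum over the others. By
(\ref{eq:counts}) there are constants $k_s,k_s'$ with
\[
\Phi_1=\max_s\Big(k_s+\sum_{d_i>s}n_i\Big),\qquad
\Phi_2=\max_s\Big(k_s'+\sum_{b_i>s}n_i\Big).
\]
Suppose that $b_i\le b_j$ and $d_i\le d_j$. We claim that exchanging $d_i$ and
$d_j$ in $\Phi_1$ makes $\Phi$ stochastically larger.

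Fix $\ell$ and all counts except $n_i,n_j$, and let $g_1(n_i,n_j)$ and
$g_2(n_i,n_j)$ be the indicators of $\Phi_1\le\ell$ and $\Phi_2\le\ell$. Both
$\Phi_1$ and $\Phi_2$ are at least as large when the larger of the two counts is
assigned to $j$ as when it is assigned to $i$. Therefore
\[
\big(g_1(n_i,n_j)-g_1(n_j,n_i)\big)\big(g_2(n_i,n_j)-g_2(n_j,n_i)\big)\ge0.
\]
Taking expectations and using exchangeability gives
\[
\E\,g_1(n_i,n_j)g_2(n_i,n_j)\ge\E\,g_1(n_j,n_i)g_2(n_i,n_j).
\]
The two sides are $\P(\Phi\le\ell)$ before and after the exchange, so the claim
holds.

An address accessed at times $s_1<\dots<s_k$ has blocks with birth and death times
\[
(0,s_1),\ (s_1,s_2),\ \dots,\ (s_k,\infty).
\]
Exchange the death time of the first block with that of each later block in turn.
The result is $(0,\infty),(s_1,s_1),\dots,(s_k,s_k)$. Do this for every address,
and then repeat the whole operation for each leaf. The second expression in
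(\ref{eq:counts}) becomes $K_x+\Delta_x(s,t]$, where $K_x$ is the total count of
the $N$ fictitious blocks at $x$. Thus $V_x$ becomes $q_x+(K_x-Z)^+$.

\emph{Step 3: continuous time.}
The counts now have the joint law of the numbers of arrivals and services of the
Poisson model in the intervals $(r-1,r]$. Allowing all real $s\le t$ in the maxima
can only increase $\Phi$, and turns it into $V_\varnothing^*(t)$.
\end{proof}

The variables $q_v^*$ at different depths are built from the same arrivals and are
strongly dependent. The second lemma gets around this by treating $V_v^*$ as a
queue whose server sometimes fails to work. Its first assertion is a decomposition
of the kind known for queues with vacations (Fuhrmann and Cooper, 1985).

\begin{lem}\label{lem:dec}
Take the offsets of Lemma~\ref{lem:comp}. For a vertex $v$ at depth $L-n$ there is
a law $\Xi_n$ with the following properties.
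\begin{itemize}
\item[\rm(i)] Under {\rm(R)}, $V_v^*$ at a fixed time is distributed as
$A+\Xi_n$. Under {\rm(D)}, $V_v^*$ just after a service below $v$ is distributed
as $B+\Xi_n$. The summands are independent.
\item[\rm(ii)] $\Xi_n\st X_n$.
\end{itemize}
\end{lem}

\begin{proof}
Consider a typical service below $v$. Under (D) this means any fixed one. Under
(R) it means the Palm version, obtained by adding a service at a fixed time at a
uniform leaf below $v$. Let $Y^-$ and $Y^+$ be the values of $V_v^*$ just before
and just after it. Call the service \emph{wasted at $v$} if $Y^+=Y^-$. Otherwise
$Y^+=Y^--1$. Let $\Xi_n$ be the law of $Y^-$ given that the service is wasted at
$v$.

The value just before the next service has the same law as $Y^-$. It equals $Y^+$
plus an independent number of arrivals, whose generating function is
$\alpha(z)=2/(3-z)$ under (R) and $\alpha(z)=e^{\lambda(z-1)}$ under (D). So for
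$0<z<1$,
\[
\E z^{Y^-}=\alpha(z)\E z^{Y^+},\qquad
z\E z^{Y^+}=\E z^{Y^-}+(z-1)\E\big(z^{Y^-};\text{ wasted}\big).
\]
Eliminate $\E z^{Y^-}$, divide by $z-1$, and let $z\uparrow1$. This shows that the
service is wasted with probability $1-\lambda$, and hence that
\[
\E z^{Y^+}=\frac{(1-\lambda)(z-1)}{z-\alpha(z)}\,\E z^{\Xi_n}.
\]
Under (D), this is (i) by (\ref{eq:f}). Under (R), multiplying by $\alpha(z)$
gives $\E z^{Y^-}=\E z^{\Xi_n}/(2-z)$. Since $Y^-$ has the law of $V_v^*$ at a
fixed time, (i) holds here too.

At a leaf $x$, a service is wasted exactly when it finds $q_x^*=0$. So $\Xi_0$ has
the law of $m_x$, and $\Xi_0\st X_0$ because $N\le2^L$.

Now let $v$ be internal, at depth $L-n-1$. Let $c$ be the child through which the
service passes, and let $o$ be the other child. Suppose that the service is wasted
at $v$ and that $Y^-=k\ge1$. Before the service $q_v^*\le k$, so after it
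$q_v^*\le k-1$. Hence $V_c^*+V_o^*-Z=k$ after the service. This quantity was at
most $k$ before the service, so the service is also wasted at $c$.

The value $V_o^*$ is independent of the subtree of $c$, and by (i) it is
distributed as $A+\Xi_n'$, where $\Xi_n'$ is a copy of $\Xi_n$. Under (D) this
uses the fact that $o$ was last served half of its period earlier, so that $\Pi$
arrivals have been added. The probability of waste is $1-\lambda$ at both $v$ and
$c$. Therefore
\[
\P(\Xi_{n+1}=k)\le\P(\Xi_n+\Xi_n'+A-Z=k),\qquad k\ge1,
\]
with independent summands. Summing over tails gives (ii) by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main} from Theorem~\ref{th:park}]
The bound (\ref{eq:V}) decreases in $Z$, so we may take the smallest $Z$ in each
case. Apply Lemmas~\ref{lem:comp} and~\ref{lem:dec} at the root, with $z=\rho$.

In case (a), $\E\theta^A=1/(2-\theta)$, so $\E\theta^{S_t}\le\theta^4/2<2.47$.

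In case (b), each integer $t$ is a service time of the root, so
\[
\E3^{S_t}\le\tfrac32f(3)=\frac{3}{2(3-e)}<5.33.
\]

In case (c), $A$ and $B$ are stochastically largest at $\kappa=9/4$, and
(\ref{eq:park}) is monotone in $A$. The number of arrivals since the last service
of the root is Poisson with mean less than $4/9$. With $\lambda=4/9$ we have
$f(5/2)<1.509$, so
\[
\E(5/2)^{S_t}\le\tfrac32f(5/2)e^{2/3}<4.41.
\]

In each case $\E\rho^{S_t}\le2\rho$. Markov's inequality gives
$\P(S_t\ge R+1)\le2\rho^{-R}$.
\end{proof}

\section{The proof of Theorem~\ref{th:park}}

We use two lemmas. The first is a crude criterion, which is enough for schedule
(D).

\begin{lem}\label{lem:crit}
Let $z>1$. Suppose that $\gamma\ge\E z^{X_0}$ and
\[
\gamma^2\,\E z^{A-Z}+\E(1-z^{A-Z})^+\le\gamma.
\]
Then $\E z^{X_n}\le\gamma$ for all $n$.
\end{lem}

\begin{proof}
We have $z^{y^+}=z^y+(1-z^y)^+$, and the last term is nonincreasing in $y$. Apply
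this with $y=X_n+X_n'+A-Z\ge A-Z$ and use induction.
\end{proof}

Under (R) the case $Z=4$ is close to the threshold, and we need a more precise
argument. We construct a law that the recursion does not increase. The formula is
a one-cut solution of a quadratic equation, of the type familiar from the
enumeration of planar maps (Br\'ezin et al., 1978).

\begin{lem}\label{lem:super}
Let $\P(A=j)=2^{-j-1}$ and $\theta=1.49$. There is a law $X$ on the nonnegative
integers such that, with $X'$ a copy of $X$ and independent summands,
\[
(M-4)^+\st X,\qquad(X+X'+A-4)^+\st X,\qquad
\E\theta^X\le\theta^4(2-\theta)/2.
\]
\end{lem}

\begin{proof}
Let $r(z)=\sqrt{(z-2)/(z-\theta)}$, analytic off $[\theta,2]$ with $r(\infty)=1$.
Let $Q(z)=z^4+c_1z^3+c_2z^2+c_3z+c_4$ be the polynomial part of $z^4r(z)$ at
infinity. The binomial series gives
\begin{align*}
c_1&=\tfrac12\theta-1=-0.255,\\
c_2&=\tfrac38\theta^2-\tfrac12\theta-\tfrac12=-0.41246\ldots,\\
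c_3&=\tfrac5{16}\theta^3-\tfrac38\theta^2-\tfrac14\theta-\tfrac12
     =-0.67130\ldots,\\
c_4&=\tfrac{35}{128}\theta^4-\tfrac5{16}\theta^3-\tfrac3{16}\theta^2
     -\tfrac14\theta-\tfrac58=-1.09977\ldots.
\end{align*}
These are all negative, so $Q(x)/x^4$ increases for $x>0$. As $Q(\theta)>1$, it
follows that $Q>0$ on $[\theta,2]$. Define
\[
F(z)=\tfrac12\big[z^4(2-z)-(\theta-z)r(z)Q(z)\big]
    =\tfrac12(\theta-z)r(z)\big[z^4r(z)-Q(z)\big].
\]
The two expressions agree because $(\theta-z)r(z)^2=2-z$. The second shows that
$F$ is bounded at infinity. Squaring the first gives
\[
z^4F(z)-\frac{F(z)^2}{2-z}=\tfrac14\big[z^8(2-z)-(\theta-z)Q(z)^2\big].
\]
The right side is a polynomial and the left side is $O(z^4)$ at infinity, so this
polynomial has degree at most four. Writing $F(z)=\sum_kp_kz^k$ near zero, we
obtain
\begin{equation}\label{eq:coef}
p_k=[z^{k+4}]\,\frac{F(z)^2}{2-z},\qquad k\ge1.
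\end{equation}

For $\theta<x<2$ we have
$\operatorname{Im}F(x+i0)=\frac12Q(x)\sqrt{(2-x)(x-\theta)}$. Since $F$ is bounded
and analytic off $[\theta,2]$, Cauchy's formula gives
\[
p_k=\frac1{2\pi}\int_\theta^2Q(x)\sqrt{(2-x)(x-\theta)}\;x^{-k-1}\,dx,
\qquad k\ge1.
\]
Hence $p_k>0$ and $1/2\le p_{k+1}/p_k\le1/\theta$ for $k\ge1$. Moreover
\[
p_0=-\tfrac12c_4\sqrt{2\theta}=0.9492\ldots,\qquad
F(1)=\tfrac12\big(1-0.7\,Q(1)\big)=1.0034\ldots,
\]
so that $0.054<\sum_{k\ge1}p_k<0.055$.

Let $\P(X=k)=p_k$ for $k\ge1$, and put the remaining mass at zero. Because
$F(1)>1$, this mass is less than $p_0$. Thus $\P(X=k)\le p_k$ for every $k\ge0$.
As $\E z^A=1/(2-z)$, equation (\ref{eq:coef}) gives
\[
\P(X+X'+A-4=k)\le p_k=\P(X=k),\qquad k\ge1.
\]
This proves the second assertion. The third follows by letting $z\uparrow\theta$
in $\E z^X\le F(z)$.

For the first assertion, the bound $p_{k+1}\le p_k/\theta$ gives
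\[
p_1\ge0.054\,(1-1/\theta)>0.017>\P(M=5).
\]
For $k\ge1$ the ratio $\P(M=k+5)/\P(M=k+4)$ is at most $1/6$, while
$p_{k+1}/p_k\ge1/2$. So $\P(M-4=k)\le p_k$ for all $k\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:park}]
In case (a), Lemma~\ref{lem:super} and induction give $X_n\st X$ for all $n$,
which proves the bound.

In the other two cases we apply Lemma~\ref{lem:crit} with $\gamma=3/2$, using
$\E z^A=f(z)e^{\lambda(z-1)/2}$ and $\E z^M=e^{z-1}$. In case (b), take $z=3$.
Then
\[
\E3^{A-3}=\frac{\sqrt e}{27(3-e)}<0.217,\qquad
\E3^{X_0}\le1+\frac{e^2}{27}<1.28.
\]
The conditions hold because $\frac94(0.217)+1<\frac32$.

In case (c), take $z=5/2$ and $\lambda=4/9$. Then
\[
\E z^{A-2}=\frac4{25}\cdot\frac{(5/6)\,e^{1/3}}{5/2-e^{2/3}}<0.337.
\]
Expanding $\E z^A$ at zero gives
\[
\P(A=0)=(1-\lambda)e^{\lambda/2}<0.694,\qquad
\P(A=1)=(e^\lambda-1-\lambda/2)\,\P(A=0)<0.235.
\]
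Therefore $\E(1-z^{A-2})^+=0.84\,\P(A=0)+0.6\,\P(A=1)<0.724$, and
$\frac94(0.337)+0.724<\frac32$. Finally,
\[
\E z^{X_0}\le\E z^{M-2}+\P(M\le1)=\frac{4e^{3/2}}{25}+\frac2e<1.46.
\]
So Lemma~\ref{lem:crit} applies here as well.
\end{proof}

With Theorem~\ref{th:park} established, the proof of Theorem~\ref{th:main} is
complete.

\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}
\setlength{\itemsep}{1pt}}
\item Aldous, D., Contat, A., Curien, N. and H\'enard, O. (2023). Parking on the
infinite binary tree. \emph{Probab. Theory Related Fields} 187. arXiv:2205.15932.
\item Br\'ezin, E., Itzykson, C., Parisi, G. and Zuber, J.-B. (1978). Planar
diagrams. \emph{Comm. Math. Phys.} 59, 35--51.
\item \emph{Bucket size two suffices for Path ORAM with reverse-lexicographic
eviction} (2026). Preprint, arXiv:2612.17643.
\item Fuhrmann, S. W. and Cooper, R. B. (1985). Stochastic decompositions in the
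$M/G/1$ queue with generalized vacations. \emph{Oper. Res.} 33, 1117--1129.
\item Gentry, C., Goldman, K., Halevi, S., Jutla, C., Raykova, M. and Wichs, D.
(2013). Optimizing ORAM and using it efficiently for secure computation.
\emph{Privacy Enhancing Technologies Symposium}.
\item Goldreich, O. and Ostrovsky, R. (1996). Software protection and simulation
on oblivious RAMs. \emph{J. ACM} 43, 431--473.
\item Goldschmidt, C. and Przykucki, M. (2019). Parking on a random tree.
\emph{Combin. Probab. Comput.} 28, 23--45.
\item Loynes, R. M. (1962). The stability of a queue with non-independent
inter-arrival and service times. \emph{Proc. Cambridge Philos. Soc.} 58, 497--520.
\item McDiarmid, C. (1989). On the method of bounded differences. \emph{Surveys in
Combinatorics}, 148--188. Cambridge University Press.
\item M\"uller, A. and Stoyan, D. (2002). \emph{Comparison Methods for Stochastic
Models and Risks}. Wiley.
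\item Pemantle, R. and Rosenthal, J. S. (1999). Moment conditions for a sequence
with negative drift to be uniformly bounded in $L^r$. \emph{Stochastic Process.
Appl.} 82, 143--155.
\item Ren, L., Fletcher, C., Kwon, A., Stefanov, E., Shi, E., van Dijk, M. and
Devadas, S. (2015). Constants count: practical improvements to oblivious RAM.
\emph{USENIX Security Symposium}.
\item Stefanov, E., van Dijk, M., Shi, E., Chan, T.-H. H., Fletcher, C., Ren, L.,
Yu, X. and Devadas, S. (2018). Path ORAM: an extremely simple oblivious RAM
protocol. \emph{J. ACM} 65. arXiv:1202.5150.
\item Wang, X., Chan, T.-H. H. and Shi, E. (2015). Circuit ORAM: on tightness of
the Goldreich--Ostrovsky lower bound. \emph{ACM Conference on Computer and
Communications Security}. Full version: Cryptology ePrint Archive 2014/672.
\end{list}

\end{document}
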